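# The Exact Curvature of the Space of Partitioned Networks: Quotients, Lifts and Metric Inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Partitioned measure networks with labels in Hilbert spaces are known to form an Alexandrov space of non-negative curvature. We strengthen this bound to a complete description of the finite metric geometry of the space. For every $p\in[1,\infty)$, a finite metric space embeds with distortion arbitrarily close to $D$ under the partitioned network $p$-distance if and only if it embeds with distortion $D$ into a quotient of an $L^p$ space by a group of isometries. For $p=2$, this is equivalent to an explicit family of quadratic inequalities, whose simplest members give the Alexandrov bound. The results hold in every open subset of the space, for kernels of any order, and under a necessary and sufficient hypothesis on the labels. The new inequalities follow neither from all tree comparisons nor from any conditions on a bounded number of points. The example that shows this also disproves a conjecture of Zolotov on Markov type and submetries.

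## 1. Introduction

Collections of graphs, hypergraphs and attributed networks are often studied through the distances between their members. How well such data can be interpolated, averaged or embedded depends on the curvature of the space in which they lie.

For Gromov-Wasserstein distances, this subject begins with Sturm [20], who proved a lower curvature bound of zero. Zhang, Lan, Zhou, Barbensi, Stumpf, Wang and Needham [21] unified several network models as *labelled partitioned measure networks*. Their main theorem states that, for $p=2$ and Hilbert space labels, these form an Alexandrov space of non-negative curvature. They asked what happens for more general labels and for tensors. Léger, Todeschi and Vialard [15] proved that Gromov-Wasserstein space has non-negative cross-curvature. Most recently, Bauer, Mémoli, Needham and Nishino [4] classified the Alexandrov bounds for kernels valued in a geodesic Polish space $Z$. A lower bound exists exactly when $p=2$ and $Z$ is non-negatively curved, and the best bound is then zero.

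The constant in the curvature bound therefore cannot be improved. However, an Alexandrov bound constrains only four points at a time. Lebedeva, Petrunin and Zolotov [14] introduced the stronger *tree comparisons*, and Zolotov [23] studied the *finite flat spaces*, which are limits of subsets of quotients of Euclidean spaces by finite groups. These works suggest a sharper question: what are *all* the constraints on the distances between finitely many networks?

**Contributions.** First, we compute the optimal distortion of any finite metric space in the space of networks, for all $1\le p<\infty$, in terms of quotients of $L^p$ (Theorem 1). The main step replaces an arbitrary group of isometries by a finite one.

Second, for $p=2$ we give a complete list of curvature inequalities (Theorem 2). Every closed, scale-invariant condition on finitely many distances that holds in the space follows from this list.

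Third, we show that the list is strictly stronger than all tree comparisons, and that it cannot be truncated to a bounded number of points (Theorem 3).

Fourth, our framework includes tensors and general label spaces. This addresses the curvature part of both questions in [21].

**Overview.** Section 2 contains the definitions and main statements. Section 3 relates networks to quotients by finite groups, and Section 4 proves Theorem 1. Section 5 treats the curvature inequalities, and Section 6 their sharpness. Section 7 lists what remains open.

## 2. Metric geometry of spaces of networks

### 2.1. Spaces of networks

**Definition 2.1 (Network space).** Fix $p\in[1,\infty)$, an integer $k\ge1$ and a finite list of **features**. A feature $a$ consists of a word $(i_1,\dots,i_r)$ in $\{1,\dots,k\}$ and a nonempty separable metric space $Z_a$. We call $r=r_a\ge1$ its **order** and $Z_a$ its **target**.

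A **network** $L$ consists of Polish probability spaces $(X_i,\mu_i)_{i=1}^k$ and, for each feature, a $p$-integrable kernel $\omega_a:X_{i_1}\times\dots\times X_{i_r}\to Z_a$. Set
$$
d_{\mathcal S}(L,L')=\inf_{(\pi_i)}\ \frac12\Big(\sum_a\big\|d_{Z_a}(\omega_a,\omega_a')\big\|^p_{L^p(\pi_{i_1}\otimes\dots\otimes\pi_{i_r})}\Big)^{1/p},
$$
where each $\pi_i$ ranges over couplings of $\mu_i$ and $\mu_i'$. The Gluing Lemma and Minkowski's inequality give the triangle inequality, as in [21]. Identifying networks at distance zero gives a metric space $[\mathcal S^p]$.

We assume throughout that some feature of order at least two has target $[0,\infty)$ or $\mathbb R$.

**Example 2.2.** Take all words $(i,j)$ with target $[0,\infty)$, and each word $(i)$ with a label space $\Lambda_i$ as target. This gives the space $[\mathcal{LP}^p_k]$ of [21]. The single word $(1,1)$ gives measure networks, and $(1,2)$ gives hypernetworks. The two together give augmented networks. Longer words give tensors.

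### 2.2. Quotients and distortion

If a group $G$ acts on a metric space $W$ by isometries, let $W/G$ be the metric space defined by the pseudometric $\inf_g d(x,gy)$.

**Definition 2.3 (Flatness).** We call $W/G$ an **$L^p$-quotient** if $W$ is a real $L^p$ space. We call it a **finite $\ell^p$-quotient** if $G$ is finite and $W$ is a finite subset of some $\ell_p^N$. A metric space is **$p$-flat** if each of its finite subsets embeds isometrically into an $L^p$-quotient.

Hilbert spaces are $p$-flat for every $p$, since Gaussian variables embed them into $L^p$.

A map $f:(F,d)\to Y$ has **distortion** at most $D$ if $s\,d(x,y)\le d_Y(fx,fy)\le Ds\,d(x,y)$ for some $s>0$ and all $x,y$. Let $c_Y(F)$ be the infimum of the distortions of such maps. Throughout, $F$ is a finite metric space with at least two points.

**Theorem 1.** *Let $1\le p<\infty$, and suppose that all targets are $p$-flat. For every $F$ and $D\ge1$, the following are equivalent:*

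1. *$c_{[\mathcal S^p]}(F)\le D$;*
2. *$c_U(F)\le D$ for every nonempty open set $U\subset[\mathcal S^p]$;*
3. *for every $D'>D$, the space $F$ embeds with distortion at most $D'$ into a finite $\ell^p$-quotient;*
4. *$F$ embeds with distortion at most $D$ into an $L^p$-quotient.*

*In particular, $[\mathcal S^p]$ is $p$-flat. Conversely, if $[\mathcal S^p]$ is $p$-flat, then so is every target.*

The proof is deferred to Section 4.3. By the equivalence of (3) and (4), the finite $2$-flat spaces are exactly Zolotov's finite flat spaces. His theorem [23] then shows that connected compact Lie groups with bi-invariant metrics are $2$-flat, as are their quotients by compact Lie groups of isometries. Thus round spheres and Grassmannians are admissible label spaces for $p=2$.

### 2.3. Lifts and curvature inequalities

Let $T$ be the universal covering tree of the complete graph on $F$, with projection $u\mapsto\bar u$ and base vertex $o$. Each vertex has exactly one neighbour over every other point of $F$. The deck group $\Gamma$ acts simply transitively on each fibre.

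**Definition 2.4 (Lift).** A map $\phi$ from the vertices of $T$ to a normed space is a **$D$-lift** if
$$
\|\phi u-\phi v\|\ge d(\bar u,\bar v)\ \text{ for all }u,v,\qquad \|\phi u-\phi v\|\le D\,d(\bar u,\bar v)\ \text{ for adjacent }u,v.
$$
A map $\phi$ is **invariant** if $\|\phi\gamma u-\phi\gamma v\|=\|\phi u-\phi v\|$ for all $\gamma\in\Gamma$. It is **equivariant** if it intertwines the action on $T$ with an isometric action of $\Gamma$ on the whole normed space.

The tree comparisons of [14] ask for $1$-lifts of finite trees to Hilbert space, with no invariance requirement.

Let $\mathcal O$ be the set of $\Gamma$-orbits of unordered pairs $\{u,v\}$ of distinct vertices. For such an orbit $w$, put $d(w)=d(\bar u,\bar v)$. Call $w$ an **edge** if $u$ and $v$ are adjacent.

**Definition 2.5 (Certificate).** Let $h_1,\dots,h_s:T\to\mathbb R$ be finitely supported functions, each with sum zero. Put
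$$
A(w)=\sum_{l=1}^s\sum_{\{u,v\}\in w}h_l(u)h_l(v),\qquad w\in\mathcal O. \tag{2.1}
$$
We call $A$ a **certificate** if $A(w)\ge0$ whenever $w$ is not an edge.

Certificates do not depend on the metric of $F$. We write $A^\pm$ for the positive and negative parts of $A$.

**Theorem 2.** *For $p=2$, the conditions of Theorem 1 are also equivalent to each of the following:*

5. *$F$ has an invariant $D$-lift to a Hilbert space;*
6. *every certificate $A$ satisfies*
$$
\sum_w A(w)^+d(w)^2\le D^2\sum_w A(w)^-d(w)^2. \tag{2.2}
$$

We prove this in Section 5.1.

**Corollary 2.6.** *Let $p=2$. Consider any one of the spaces of measure networks, hypernetworks, augmented networks, partitioned networks with separable Hilbert labels, or metric measure spaces. A finite metric space embeds into it with distortion arbitrarily close to one if and only if $\sum_wA(w)d(w)^2\le0$ for every certificate $A$.*

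The case of metric measure spaces also uses Remark 3.4.

**Example 2.7 (The Alexandrov bound).** Let $u_1,\dots,u_m$ be neighbours of $u$, and let $\lambda$ be a probability vector. The function $h=\delta_u-\sum_j\lambda_j\delta_{u_j}$ defines a certificate, which gives
$$
\sum_{i<j}\lambda_i\lambda_j\,d(\bar u_i,\bar u_j)^2\le\sum_j\lambda_j\,d(\bar u,\bar u_j)^2 .
$$
Let $\bar u=x_t$ lie on a geodesic from $x_0$ to $x_1$. Give $x_0,x_1,z$ the weights $(1-\varepsilon)(1-t)$, $(1-\varepsilon)t$ and $\varepsilon$. Cancelling, dividing by $\varepsilon$ and letting $\varepsilon\to0$ yields
$$
d(x_t,z)^2\ge(1-t)d(x_0,z)^2+t\,d(x_1,z)^2-t(1-t)d(x_0,x_1)^2 .
$$
This is the curvature inequality of [21].

A **submetry** maps each closed ball onto the closed ball of the same radius about the image of its centre. The **Markov type constant** $M_2(Y)$ is the least $M$ such that
$$
\mathbb E\,d(Y_t,Y_0)^2\le M^2t\;\mathbb E\,d(Y_1,Y_0)^2
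$$
for all $t$, whenever $(Y_t)$ is the image in $Y$ of a finite stationary reversible Markov chain.

**Theorem 3.** *For every $n$ there is a finite metric space $F$ such that:*

- *(a) $F$ is the image of a finite subset of a Euclidean space under a submetry;*
- *(b) every subset of $F$ with at most $n$ points is $2$-flat;*
- *(c) $M_2(F)>1.004$, and $c_{[\mathcal S^2]}(F)>1.004$ whenever the targets are $2$-flat.*

The proof is in Section 6.

**Remark 2.8 (Earlier curvature results).** The curvature inequality of [4] also applies to partitioned networks. Indeed, the kernel $(x,y)\mapsto\big((\omega(x_i,y_j))_{i,j},(\iota_i(x_i))_i\big)$ on $\prod_iX_i$, where $\iota_i$ are the labels, embeds $[\mathcal{LP}_k^p]$ isometrically into a space of $Z$-valued kernels. For Hilbert targets, [4] provides a submetry from a Hilbert space onto that space, and this implies all tree comparisons by [14].

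The space in Theorem 3 also satisfies all tree comparisons, by (a) and [14]. Yet it violates (2.2) with $D=1.004$. Our inequalities are therefore strictly stronger.

## 3. Networks and finite quotients

### 3.1. Approximation by permutations

Let $Z^{(N)}$ be the set of networks in which every $X_i$ is $[N]=\{1,\dots,N\}$ with uniform measure. We metrize it using the identity couplings. It is a weighted $\ell^p$-product of $N^{r_a}$ copies of each $Z_a$, and $S_N^k$ acts on it by permuting factors. The following approximation is standard; compare [20, 22].

**Lemma 3.1.** *Networks with finite parts are dense in $[\mathcal S^p]$. Given networks $L^1,\dots,L^n$ and $\delta>0$, some $Z^{(N)}/S_N^k$ contains $n$ points whose distances are within $\delta$ of the distances $d_{\mathcal S}(L^j,L^l)$.*

*Proof.* Since the targets are separable, each kernel is an $L^p$-limit of finitely valued kernels. Approximating level sets by finite unions of rectangles, we may make these constant on products of cells of finite partitions of the $X_i$. Collapsing the cells gives a finite network at distance zero. A small change in its weights moves it only slightly, since we can couple most of the mass identically.

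We may thus assume that the $L^j$ are finite with rational weights. Their couplings form rational polytopes, so each pair admits nearly optimal rational couplings. Let $N$ be a common denominator, and split all nodes into nodes of mass $1/N$. Each chosen tuple of couplings is now induced by an element of $S_N^k$. Conversely, every such element defines a tuple of couplings. ∎

### 3.2. Realizing finite quotients

Let $W/G$ be a finite $\ell^p$-quotient, where $W\subset\ell_p^N$ and $N\ge2$. Let $B>0$ bound the absolute values of all coordinates of points of $W$. Give $V=G\times[N]$ the uniform measure.

We encode $G$ by a Cayley colouring, as in Frucht's theorem [11]. Fix an injection $\operatorname{col}:G\times[N]^2\to\{1,2,\dots\}$. For $x\in W$, define
$$
\kappa_x\big((g,i),(h,j)\big)=6B\operatorname{col}(g^{-1}h,i,j)+(g^{-1}x)_i>0 .
$$
For $\gamma\in G$, let $C_\gamma$ be the graph of $(g,i)\mapsto(\gamma g,i)$, and let $\pi_\gamma$ be the coupling that it induces.

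**Lemma 3.2.** *For $x,y\in W$ and any two couplings $\pi,\pi'$ of $V$ with itself,*
$$
\|\kappa_x-\kappa_y\|^p_{L^p(\pi\otimes\pi')}\ge N^{-1}d_{W/G}(x,y)^p .
$$
*Equality holds for $\pi=\pi'=\pi_\gamma$, for some $\gamma$.*

*Proof.* Under $\pi_\gamma\otimes\pi_\gamma$ the colours agree, and the cost is
$$
I_\gamma=\frac1{N|G|}\sum_g\|g^{-1}x-g^{-1}\gamma^{-1}y\|_p^p=\frac1N\|x-\gamma^{-1}y\|_p^p .
$$
This proves the equality statement.

The sets $C_\gamma$ are disjoint. The two colours in the integrand agree exactly on $\bigcup_\gamma C_\gamma\times C_\gamma$, because $g^{-1}h=g'^{-1}h'$ is equivalent to $g'g^{-1}=h'h^{-1}$. The integrand is at most $(2B)^p$ on this union and at least $(4B)^p$ off it.

Choose $\gamma$ maximizing $t^2=\pi(C_\gamma)\pi'(C_\gamma)$. By Cauchy–Schwarz, the union has mass at most $t$. On $C_\gamma\times C_\gamma$ we have $\pi\otimes\pi'\le\pi_\gamma\otimes\pi_\gamma$, and the missing mass is $1-t^2\le2(1-t)$. The total cost is therefore at least
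$$
I_\gamma-2(1-t)(2B)^p+(1-t)(4B)^p\ge I_\gamma .\qquad∎
$$

**Proposition 3.3.** *Every nonempty open set $U\subset[\mathcal S^p]$ contains a rescaled isometric copy of every finite $\ell^p$-quotient.*

*Proof.* Choose a finite network $L\in U$ and a real-valued feature $a$ of order at least two. Form $L_x$ by replacing each $X_i$ with $X_i\times V$, pulling back all kernels, and adding $\delta\kappa_x(v_1,v_2)$ to $\omega_a$. Here $v_1,v_2$ are the $V$-coordinates of the first two arguments.

Take $\delta$ so small that every $L_x$ lies in $U$, and that $\delta|\kappa_x-\kappa_y|$ is always at most half of every gap between distinct values of $\omega_a$. The $a$-kernels of $L_x$ and $L_y$ then differ pointwise by at least $\delta|\kappa_x-\kappa_y|$. Projecting couplings to $V\times V$ and applying Lemma 3.2 gives
$$
d_{\mathcal S}(L_x,L_y)\ge\tfrac\delta2N^{-1/p}d_{W/G}(x,y).
$$
Equality is attained by the identity coupling on each $X_i$ and a suitable $\pi_\gamma$ on each copy of $V$. ∎

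**Remark 3.4 (Metric measure spaces).** Finite metric measure spaces also realize $W/G$. Let $K$ bound all the $\kappa_x$, and take two copies $V\sqcup V'$ with uniform measure. Give distinct points the distance $27K$ within $V$, the distance $18K$ within $V'$, and the distance $18K+\kappa_x(v,v')$ across. These values define a metric.

Suppose a coupling of the spaces for $x$ and $y$ sends mass $\varepsilon$ from $V$ to $V'$, and hence the same mass back. Pairing this mass with the other points of $V$ costs at least $\frac\varepsilon4(8K)^p\ge2\varepsilon K^p$. The doubled restrictions of the coupling to $V\times V$ and $V'\times V'$ have mass $1-2\varepsilon$ and extend to couplings. By Lemma 3.2, the cross terms cost at least $\frac12(\min_\gamma I_\gamma-4\varepsilon K^p)$. The total is at least $\frac12\min_\gamma I_\gamma$, which is attained by using the best $\pi_\gamma$ on both copies.

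## 4. From arbitrary groups to finite groups

We now prove that (4) implies (3). We first approximate an equivariant lift on bounded parts of $T$ by one with finite image. We then separate the pairs that this approximation does not control.

### 4.1. Limits and equivariant lifts

**Lemma 4.1.** *Suppose that for every $D'>D$, the space $F$ embeds with distortion at most $D'$ into an $L^p$-quotient. Then it does so with distortion at most $D$. Moreover, for every $D'>D$ it has an equivariant $D'$-lift to an $L^p$ space.*

*Proof.* Take embeddings into $E_\nu/G_\nu$, normalized so that the image distances lie between $d$ and $D_\nu d$, where $D_\nu\to D$. After translating, choose representatives $x_i^\nu$, $i\in F$, that are bounded in $\nu$.

An ultraproduct $E$ of $L^p$ spaces is an $L^p$ space [9]. The sequences $(g_\nu)\in\prod_\nu G_\nu$ with $\sup_\nu\|g_\nu(0)\|<\infty$ form a group $G$, which acts isometrically on $E$. Elements that nearly minimize $\|x_i^\nu-g_\nu x_j^\nu\|$ satisfy this bound. Hence the distances in $E/G$ between the points $x_i=(x_i^\nu)$ are the ultralimits of the original distances. This proves the first claim.

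Choose $g_{ij}=g_{ji}^{-1}\in G$ with $\|x_i-g_{ij}x_j\|\le D'd(i,j)$. Define $g_o=1$ and $g_v=g_ug_{\bar u\bar v}$ for adjacent $u,v$. Then $\phi(v)=g_vx_{\bar v}$ is a $D'$-lift. It is equivariant because $g_{\gamma v}=g_{\gamma o}g_v$. ∎

### 4.2. Local approximation

Fix an integer $R\ge1$, and let $B(u)$ be the ball of radius $R$ in $T$. A **local field** is a $\Gamma$-equivariant family of probability laws $P_u$ on $\mathbb R^{B(u)}$ such that, for adjacent $u,v$, the laws $P_u$ and $P_v$ have the same marginal on $B(u)\cap B(v)$.

The scaling variable in the next proof is a form of the Maharam extension. Marrakchi and de la Salle [17] used this extension for actions on $L^p$.

**Proposition 4.2.** *Let $\phi:T\to L^p(\Omega,m)$ be equivariant, and let $\eta>0$. There is a local field, with values in a finite subset of $\mathbb R$, such that*
$$
\Big|\int|\xi_u-\xi_v|^p\,dP_u(\xi)-\|\phi u-\phi v\|^p\Big|<\eta\qquad\text{for all }v\in B(u).
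$$

*Proof.* For an oriented edge $e=(u,v)$, put $f_e=\phi v-\phi u$. These countably many functions are supported on a $\sigma$-finite set. Note also that there are only finitely many orbits of balls $B(u)$.

*Step 1: homogeneous statistics are invariant.* We may assume that
$$
\int H(f_{\gamma e_1},\dots,f_{\gamma e_r})\,dm=\int H(f_{e_1},\dots,f_{e_r})\,dm \tag{4.1}
$$
for all edges $e_l$, all $\gamma\in\Gamma$, and all Borel $H\ge0$ satisfying $H(sx)=|s|^pH(x)$ for real $s$.

For $p=2$, replace the $f_e$ by jointly Gaussian variables with the same inner products. Their joint law is then invariant.

For $p\ne2$, the isometry given by $\gamma$ is affine by the Mazur–Ulam theorem. Its linear part $U$ preserves disjointness of supports [13]. Therefore $\int H(Uf)=\int H(f)$ for tuples $f$ of simple functions, and by density for all tuples when $H$ is continuous. Both sides integrate $H$ against finite measures on real projective space. These measures are thus equal, and the identity holds for Borel $H$.

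*Step 2: random increments.* For $M>1$, let $t_M(x)=x\,\mathbf 1_{\{1\le|x|\le M\}}$. Push the measure $m\otimes|s|^{-p-1}ds$ on $\Omega\times(\mathbb R\setminus\{0\})$ forward by
$$
(\omega,s)\mapsto\big(t_M(sf_e(\omega))\big)_{e\subset B(u)},
$$
and discard the zero vector. The result is a measure $\nu_u$ on antisymmetric edge functions, of total mass at most $\frac2p\sum_{e\subset B(u)}\|f_e\|^p$. The $\nu_u$-measure of each Borel set is an integral of the form (4.1), so the family is equivariant.

For a path $e_1,\dots,e_r$ in $B(u)$, we have
$$
\int\Big|\sum_lx_{e_l}\Big|^pd\nu_u=\int H_M(f_{e_1},\dots,f_{e_r})\,dm,\qquad H_M(y)=\int\Big|\sum_lt_M(sy_l)\Big|^p\frac{ds}{|s|^{p+1}} .
$$
Fix $y\ne0$. The last integrand equals $|\sum y_l|^p/|s|$ on a set of $ds/|s|$-measure $2\log M+O_y(1)$, and the rest of its support contributes $O_y(1)$. Thus $H_M(y)/(2\log M)\to|\sum y_l|^p$ as $M\to\infty$. This ratio is always at most $r^{p-1}\sum|y_l|^p$. By dominated convergence,
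$$
\frac1{2\log M}\int\Big|\sum_lx_{e_l}\Big|^pd\nu_u\longrightarrow\Big\|\sum_lf_{e_l}\Big\|^p .
$$

Fix a large $M$, and choose $\lambda>0$ so that every $\lambda\nu_u$ has mass at most one. Complete $\lambda\nu_u$ to a probability measure by adding an atom at zero. On the edges common to two balls, the resulting marginals agree away from zero, and hence everywhere. Multiply the edge values by $(2\lambda\log M)^{-1/p}$. We now have bounded random increments, equivariant and consistent on overlaps, whose path sums have $p$-th moments as close as we wish to $\|\phi u-\phi v\|^p$.

*Step 3: from increments to values.* Integrate the increments to a map $\zeta:B(u)\to\mathbb R/C\mathbb Z$, with $\zeta_u$ uniform and independent of them. The law of $\zeta$ is unchanged if we start the integration at another vertex. Since overlaps of balls are connected, these laws are consistent.

Put $\xi_v=\operatorname{dist}(\zeta_v,0)$. Given that the increments from $u$ to $v$ sum to $t$, we have $|\xi_u-\xi_v|\le|t|$, with equality with probability at least $1-2|t|/C$. Take $C$ large, and round the values of $\xi$ to a fine finite grid. ∎

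The next argument adapts Bowen's proof [7] that periodic measures are dense for free groups. A related approximation theorem for unitary representations is due to Lubotzky and Shalom [16].

**Proposition 4.3.** *In the setting of Proposition 4.2, there is an invariant map $\phi_1:T\to\ell_p^N$ with finite image such that*
$$
\big|\,\|\phi_1u-\phi_1v\|^p-\|\phi u-\phi v\|^p\big|<\eta\qquad\text{for all }v\in B(u).
$$

*Proof.* Let $S$ be the finite value set of the local field. The $S$-valued local fields form a polytope defined by finitely many linear conditions with integer coefficients. Rational points are dense in it, so we may assume that all probabilities are multiples of $1/N$.

List patterns $\theta_u(1),\dots,\theta_u(N)\in S^{B(u)}$ with empirical law $P_u$, equivariantly in $u$. By consistency, there are permutations $\sigma_{ij}=\sigma_{ji}^{-1}$ of $[N]$, for distinct $i,j\in F$, such that
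$$
\theta_u(b)=\theta_v(\sigma_{\bar u\bar v}b)\quad\text{on }B(u)\cap B(v)
$$
for all adjacent $u,v$ and all $b\in[N]$. Define $\sigma_o=\mathrm{id}$ and $\sigma_v=\sigma_{\bar u\bar v}\sigma_u$ for adjacent $u,v$. Set
$$
\phi_1(v)=N^{-1/p}\big(\theta_v(\sigma_vb)(v)\big)_{b\in[N]} .
$$

This map has finite image. It is invariant, because $\theta_v(b)(v)$ depends only on $\bar v$ and $b$, while $\sigma_v\sigma_u^{-1}$ depends only on the projection of the path from $u$ to $v$.

If $v\in B(u)$, then $v$ lies in the ball around every vertex of that path. Hence $\theta_v(\sigma_vb)(v)=\theta_u(\sigma_ub)(v)$, and so $\|\phi_1u-\phi_1v\|^p=\int|\xi_u-\xi_v|^pdP_u$. ∎

### 4.3. Separating distant pairs

We use the mod 2 homology cover, whose wall structure appears in the work of Arzhantseva, Guentner and Špakula [2].

**Proposition 4.4.** *If $F$ has an equivariant $D_0$-lift $\phi$ to an $L^p$ space, then for every $D'>D_0$ it embeds with distortion at most $D'$ into a finite $\ell^p$-quotient.*

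*Proof.* Choose $\eta>0$ with $D_0^pd(i,j)^p+2\eta\le D'^pd(i,j)^p$ for all $i\ne j$. Choose $R$ with $R\eta\ge(\operatorname{diam}F)^p$. Take $\phi_1$ from Proposition 4.3.

By invariance, $\Gamma$ acts on the finite set $\phi_1(T)$. Let $\Gamma_1$ be the kernel of this action. Then $Y=T/\Gamma_1$ is a finite covering of the complete graph on $F$. The group $\Gamma$ acts on $Y$, and $\phi_1$ factors through $Y$.

Let $\phi_2(v)\in\{0,1\}^{E(Y)}$ record the edges of $Y$ that are traversed an odd number of times by the projection of the path from $o$ to $v$. Then $\|\phi_2u-\phi_2v\|_p^p$ counts the edges traversed an odd number of times from $u$ to $v$. This count is invariant, and it equals one for adjacent vertices.

The counted edges form a mod 2 chain whose boundary is the sum of the images of $u$ and $v$. They therefore contain a path between those images. Writing $d_Y(u,v)$ for the graph distance between the images, we get
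$$
\|\phi_2u-\phi_2v\|_p^p\ge d_Y(u,v).
$$

Put $\psi=\phi_1\oplus\eta^{1/p}\phi_2$. We claim that $\psi$ is a $D'$-lift. The upper bound on edges follows from the choice of $\eta$. For the lower bound, suppose $\bar u\ne\bar v$, so that $d_Y(u,v)\ge1$.

- If $d_Y(u,v)>R$, the second summand gives $\|\psi u-\psi v\|\ge\operatorname{diam}F$.
- Otherwise, some $v'\in B(u)$ has the same image in $Y$ as $v$. Then
$$
\|\psi u-\psi v\|^p\ge\|\phi_1u-\phi_1v'\|^p+\eta\ge\|\phi u-\phi v'\|^p\ge d(\bar u,\bar v)^p .
$$

Since $\psi$ is invariant with finite image $W$, the group $\Gamma$ acts isometrically on $W$ through a finite group $G$. The fibres of $T$ map onto orbits, and the distances between these orbits lie between $d$ and $D'd$. ∎

*Proof of Theorem 1.* Lemma 4.1 and Proposition 4.4 show that (4) implies (3). Proposition 3.3 shows that (3) implies (2). Clearly (2) implies (1).

Assume (1), and let $D'>D$. By Lemma 3.1, $F$ embeds with distortion less than $D'$ into some $Z^{(N)}/S_N^k$. Only finitely many points of each $Z_a$ are involved, and these embed isometrically into an $L^p$-quotient $E_a/G_a$. The weighted $\ell^p$-sum of $N^{r_a}$ copies of each $E_a$ is an $L^p$ space. Its quotient by $\big(\prod_aG_a^{N^{r_a}}\big)\rtimes S_N^k$ realizes the same distances. Lemma 4.1 now gives (4).

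Taking $D=1$ shows that $[\mathcal S^p]$ is $p$-flat. For the converse, networks whose parts are single points, with all features but $a$ fixed, form a copy of $Z_a$ scaled by $1/2$. ∎

## 5. Curvature inequalities

From now on, $p=2$.

### 5.1. Duality

We use two theorems of Schoenberg [19]. First, a symmetric kernel $K$ with zero diagonal consists of squared Hilbert distances if and only if $\sum h(u)h(v)K(u,v)\le0$ for all finitely supported $h$ of sum zero. Second, $e^{-tK}$ is then positive semidefinite for every $t>0$.

The general duality between distortion and quadratic inequalities is discussed in [1]. Invariant lifts allow us to list the inequalities.

*Proof of Theorem 2.* Assume (4). Lemma 4.1 gives invariant $D'$-lifts for all $D'>D$. Their squared distances are bounded at each pair, by the triangle inequality along $T$. A pointwise subsequential limit as $D'\downarrow D$ gives (5).

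Conversely, given (5), the action of $\Gamma$ on $\phi(T)$ extends to an isometric action on its closed affine hull $H$. The induced map $F\to H/\Gamma$ has distortion at most $D$. This gives (4).

Still assuming (5), let $K(w)$ be the squared distance along the orbit $w$. For a certificate $A$,
$$
\sum_wA(w)K(w)=-\sum_l\Big\|\sum_uh_l(u)\phi(u)\Big\|^2\le0 .
$$
We have $K\ge d^2$ everywhere. Wherever $A<0$, the orbit is an edge, so $K\le D^2d^2$. This proves (6).

Finally, assume (6). Fix a finite subtree $S$ with at least one edge, and let $\mathcal O_S$ be the set of orbits of pairs in $S$. Let $\mathcal A\subset\mathbb R^{\mathcal O_S}$ be the cone of vectors (2.1) with all $h_l$ supported on $S$. It is a linear image of the cone of positive semidefinite matrices with zero row sums. It is closed, because the trace of the matrix equals $-2\sum_wA(w)$.

The polar cone $\mathcal K$ of $\mathcal A$ consists of those $K$ that define squared Hilbert distances on $S$. Put
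$$
Q=\{K\in\mathbb R^{\mathcal O_S}:\ K\ge d^2,\ \text{and }K\le D^2d^2\text{ on edges}\}.
$$
A common recession direction of $Q$ and $\mathcal K$ vanishes on edges. It is therefore zero, since $S$ is connected.

Suppose that $Q\cap\mathcal K=\varnothing$. Disjoint nonempty closed convex sets with no common recession direction are strongly separated [18, Corollary 11.4.1]. So there is $A\in\mathcal K^\circ=\mathcal A$ with $\inf_Q\langle A,\cdot\rangle>0$. Finiteness of this infimum forces $A\ge0$ off the edges, so $A$ is a certificate. The infimum equals $\sum A^+d^2-D^2\sum A^-d^2$, which contradicts (6).

Thus $Q\cap\mathcal K\neq\varnothing$ for every $S$. Exhausting $T$ and taking a pointwise subsequential limit gives (5). ∎

### 5.2. Consequences and comparisons

**Corollary 5.1.** *If the targets are $2$-flat, then $M_2(F)\le c_{[\mathcal S^2]}(F)$ for every $F$. In particular, $M_2([\mathcal S^2])=1$.*

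*Proof.* Subsets of Hilbert space satisfy $M_2\le1$ [3], and taking a quotient by a finite group of isometries does not increase $M_2$ [22]. Apply condition (3) of Theorem 1. ∎

If one wants only the Alexandrov bound, the hypothesis on the targets can be weakened. For one part and one kernel of order two, the following is due to [4].

**Proposition 5.2.** *The space $[\mathcal S^2]$ is an Alexandrov space of non-negative curvature if and only if every target is.*

*Proof.* Suppose that every target is. Given networks $L^n$ with $\sum_nd_{\mathcal S}(L^n,L^{n+1})<\infty$, glue nearly optimal couplings to obtain measures on $\prod_nX_i^n$. The pulled-back kernels are Cauchy in the complete spaces $L^2(\,\cdot\,;Z_a)$, and their limits define a limit network. So $[\mathcal S^2]$ is complete.

The sets of couplings are weakly compact, and masses of Borel rectangles are continuous on them because the marginals are fixed. The cost is therefore continuous for step kernels, and for all kernels by uniform approximation. Hence optimal couplings exist. On such couplings, choose midpoints of $\omega_a$ and $\omega_a'$ measurably, by the Jankov–von Neumann theorem. This defines a midpoint network, and a complete space with midpoints is geodesic.

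Products, rescalings and quotients by finite groups preserve non-negative curvature. For complete geodesic spaces, this bound is equivalent to a closed condition on quadruples [8, Chapter 10]. Lemma 3.1 transfers that condition from the spaces $Z^{(N)}/S_N^k$ to $[\mathcal S^2]$.

Conversely, the scaled copy of $Z_a$ inherits the quadruple condition. It is closed, since an $L^2$-limit of constant kernels is constant. Let a network be a midpoint of two points $z,z'$ of this copy. We have
$$
d(\omega_a,z)^2+d(\omega_a,z')^2\ge\tfrac12d(z,z')^2
$$
pointwise, and integration forces equality almost everywhere. So almost every value of $\omega_a$ is a midpoint of $z$ and $z'$. Thus $Z_a$ is complete and geodesic. ∎

## 6. Sharpness of the description

### 6.1. Lifts that cannot be made invariant

Fix $n$. Let $\mathcal G$ be a finite connected $1000$-regular graph of girth greater than $\max(n,6)$, which exists by [10]. Let $F_0$ be its vertex set. The **type** of a pair of distinct vertices is $\min(d_{\mathcal G},3)$. Define
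$$
d_0^2=52,\quad100,\quad158\qquad\text{on pairs of type }1,\ 2,\ 3,\text{ respectively.}
$$
This is a metric, since all nonzero distances are within a factor of two.

As in Bourgain's embedding of trees [6], the next construction gains length by using a direction away from a root.

**Proposition 6.1.** *The space $F_0$ has a $1$-lift to a Hilbert space. Every subset with between $2$ and $n$ points has an invariant one.*

*Proof.* Consider the covering tree of any subset of $F_0$. Its edges inherit types. Call an orientation of this tree *admissible* if each vertex is the head of at most one edge of type 1. Given such an orientation, take orthonormal vectors $\alpha_v,\beta_v,\xi_e$ indexed by vertices and edges. For an edge $e$ oriented from $u$ to $v$, set
$$
\phi v-\phi u=\begin{cases}7\beta_v+\beta_u+\alpha_u-\alpha_v&\text{in type 1},\\ \sqrt{82}\,\xi_e-3\alpha_u+3\alpha_v&\text{in type 2},\\ \sqrt{158}\,\xi_e&\text{in type 3}.\end{cases}
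$$
The squared lengths are $52$, $100$ and $158$.

Along a path, only consecutive increments can fail to be orthogonal. For two edges meeting at $v$, the inner product of the increments is:

- $-2$, if both have type 1 and $v$ is the tail of both;
- $6$, if both have type 1 and $v$ is the head of one;
- $3$, if their types are 1 and 2.

Define the *weight* of a path to be the sum of its types. If its endpoints have distinct projections, their type is at most the weight. We bound the squared displacement of each path with more than one edge.

- For types $(1,1)$, it is at least $104-4=100$.
- For types $(1,2)$ or $(2,1)$, it equals $152+6=158$.
- For types $(1,1,1)$, the middle edge has its head at an interior vertex. This gives at least $156+12-4=164$.
- If there is an edge of type 3, its coordinate $\xi_e$ contributes $158$.
- Every other path has weight at least 4. Each edge of type 2 contributes $82$ in its coordinate $\xi_e$. Each edge of type 1 contributes $49$ or $64$ in the $\beta$-coordinate of its head. These coordinates are distinct, so the total is at least $41\cdot4=164$.

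Thus $\phi$ is a $1$-lift. Orienting all edges away from $o$ is admissible, which proves the first claim.

In a subset with at most $n$ points, the pairs of type 1 form a forest. Orient this forest away from roots, orient the remaining pairs arbitrarily, and pull the orientation back to the covering tree. It is admissible and $\Gamma$-invariant, so the resulting lift is invariant. ∎

### 6.2. Submetries from finite sets

**Proposition 6.2.** *If $(F,d)$ has a $1$-lift $\phi$ to a Hilbert space, then for every $\eta>0$ the space $(F,\sqrt{d^2+\eta})$ is the image of a finite Euclidean set under a submetry. Here $\eta$ is added only for distinct points.*

*Proof.* Put $\delta=\eta/(4|F|)$ and $q_t(s)=(1-e^{-ts})/t$. Choose $t>0$ so small that $q_t(s)\ge s-\delta$ for $0\le s\le(\operatorname{diam}F)^2$. By Schoenberg's theorem, there is a map $\phi_t$ into a Hilbert space $H$ with
$$
\|\phi_tu-\phi_tv\|^2=q_t\big(\|\phi u-\phi v\|^2\big)\le1/t .
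$$

We run many copies of this map and restart one copy at each step. Choose an integer $\ell\ge\max(2,1/(t\delta))$. Let $W=(\mathbb Z/\ell)\times F^\ell$, and define $\chi(s,x_1,\dots,x_\ell)=x_\ell$.

Let $\tau(x_j,\dots,x_\ell)\in T$ be the vertex reached from $o$ by moving successively to the fibres over $x_j,\dots,x_\ell$. Each move follows the unique available edge, or stays put if we are already in that fibre. For $w=(s,x_1,\dots,x_\ell)$, define $\Phi(w)\in H^{\mathbb Z/\ell}$ by placing $\ell^{-1/2}\phi_t\tau(x_j,\dots,x_\ell)$ in slot $s+j$, for $1\le j\le\ell$.

All the vertices used for $w$ lie over $\chi(w)$. Hence
$$
K(w,w'):=\|\Phi w-\Phi w'\|^2\ge d(\chi w,\chi w')^2-\delta\qquad\text{for all }w,w'.
$$

Join $w$ to each $w'=(s+1,x_2,\dots,x_\ell,x)$ with $x\ne x_\ell$. For joined states, the two vertices are adjacent in all slots but one. Therefore $K(w,w')\le d(\chi w,\chi w')^2+\delta$.

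Put $\epsilon(w,w')=K(w,w')-d(\chi w,\chi w')^2+\delta\in[0,2\delta]$ for joined states, and $\epsilon=0$ otherwise. Each state is joined to at most $2|F|$ others. So the symmetric matrix $\frac12((\eta+\delta)I+\epsilon)$ is diagonally dominant, and it is the Gram matrix of vectors $\Psi(w)$. For $w\ne w'$,
$$
\|\Phi w-\Phi w'\|^2+\|\Psi w-\Psi w'\|^2=K(w,w')+\eta+\delta-\epsilon(w,w')\ge d(\chi w,\chi w')^2+\eta ,
$$
with equality for joined states.

Thus $\Phi\oplus\Psi$ is injective, and $\chi$ is $1$-Lipschitz on its image. Every state is joined to a state in each other fibre of $\chi$, so $\chi$ is a submetry. ∎

*Proof of Theorem 3.* Let $F=(F_0,\sqrt{d_0^2+1/10})$. Propositions 6.1 and 6.2 give (a).

For (b), take the invariant lift of a subset from Proposition 6.1. Add a new orthogonal increment of squared length $1/10$ on every edge of the tree. The result is an invariant $1$-lift for the new metric, so Theorem 2 applies.

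For (c), run the stationary simple random walk on $\mathcal G$. With probability $0.999^2$, its first three steps do not backtrack, and their endpoints then have type 3. Hence
$$
M_2(F)^2\ge\frac{0.999^2\cdot158.1}{3\cdot52.1}>1.009>1.004^2 .
$$
Corollary 5.1 completes the proof. ∎

**Remark 6.3 (Zolotov's conjecture).** The last section of the arXiv version of [22] conjectures that $M_2(Y)\le M_2(X)$ whenever there is a submetry $X\to Y$ with finite fibres. Parts (a) and (c) of Theorem 3 disprove this, with $X$ a finite Euclidean set.

### 6.3. Isometric embeddings

The infimum defining $c_{[\mathcal S^2]}$ need not be attained, but an arbitrarily small perturbation removes this obstruction.

**Proposition 6.4.** *If $F$ is $2$-flat and $\eta>0$, then $(F,\sqrt{d^2+\eta})$ embeds with distortion exactly one into every nonempty open subset of $[\mathcal S^2]$. The four-cycle is $2$-flat, but if all targets are subsets of Hilbert spaces, it has no embedding of distortion one into $[\mathcal S^2]$.*

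*Proof.* By Theorem 1, some finite $\ell^2$-quotient realizes the squared distances $d^2+\epsilon$, where $0\le\epsilon\le\eta/|F|$. By diagonal dominance, the numbers $\eta-\epsilon(i,j)$, $i\ne j$, are the squared distances of a finite Euclidean set. Take the product with this set, on which the group acts trivially, and apply Proposition 3.3.

The four-cycle is a subset of $\mathbb R/4\mathbb Z$, so it is $2$-flat. For a network $L$, put $q(L)=\frac14\sum_a\|\omega_a\|_{L^2}^2$. Suppose that $M$ is a midpoint of $L$ and $L'$, and that $d_{\mathcal S}(L,L')=2r$.

Gluing nearly optimal couplings gives vectors $x,y,x'$ in a Hilbert space with squared norms $q(L),q(M),q(L')$. They satisfy $\|x-y\|,\|y-x'\|\le r+\delta$ and $\|x-x'\|\ge2r$. As $\delta\to0$, the parallelogram law gives $\|y-\frac12(x+x')\|\to0$, and hence
$$
q(M)=\tfrac12q(L)+\tfrac12q(L')-r^2 .
$$
Each vertex of a four-cycle is a midpoint of its two neighbours. Summing the four identities gives $0=-4r^2$, a contradiction. ∎

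## 7. Discussion

For flat targets, Theorems 1 and 2 determine the finite subsets of the space of partitioned networks up to arbitrarily small distortion. The answer is the same in every open set, and it does not depend on the number of parts or on the order of the kernels. We have not treated $p=\infty$, and Proposition 6.4 does not decide which finite spaces embed with distortion exactly one.

Three questions about $p=2$ remain open here.

1. Does every finite subset of a non-negatively curved Alexandrov space embed into the space of networks with universally bounded distortion? Distortion tending to one is impossible. Manifolds satisfying all tree comparisons satisfy the Ma–Trudinger–Wang condition [14], and some positively curved manifolds do not [12].
2. Does every non-negatively curved Alexandrov space have $M_2=1$, as suggested in [1]? The space in Theorem 3 is not geodesic, so it does not settle this.
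3. What is the largest distortion needed by an $n$-point metric space? Corollary 5.1, applied to Hamming cubes, gives a lower bound of order $\sqrt{\log n}$. Bourgain's theorem [5] gives an upper bound of order $\log n$.
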